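\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Vm}{V_{\mathrm{mean}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Identification and Efficient Learning of Causal Effects\\
with Additive Instrumental Variables}
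\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instrument is additive if it does not interact with the unmeasured confounder in the treatment probability. Chen, Zhang and Cui showed that such an instrument identifies mean potential outcomes, and found the best weighting function under homoskedasticity. We determine the semiparametric efficiency bound of the additive model under latent positivity, for any instrument and any finite number of treatment levels, without homoskedasticity. The efficient information is the arithmetic mean minus the harmonic mean of a conditional covariance operator. The bound can be smaller, by an arbitrarily large factor, than the variance obtained from any weighting function and than the known bound for the overidentified conditional mean model. A cross-fitted estimator attains it under product rate conditions. We also characterize the observed laws that the model allows, show that positivity cannot be dropped, and extend the bound and the estimator to longitudinal data.
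\end{abstract}

\section{Introduction}
\subsection{Background}

An instrumental variable (IV) makes it possible to study a treatment that shares unmeasured causes with the outcome. The core IV assumptions alone do not identify the average treatment effect (ATE). For a binary instrument, \citet{WT} obtain identification by excluding an additive interaction between the instrument and the confounder in the treatment model. \citet{CT} weaken this to the absence of an unmeasured common effect modifier, and \citet{TMC} study time-varying treatments.

\citet{CZC}, hereafter CZC, extend the no-interaction condition to multi-categorical and continuous instruments, which they call additive IVs. They identify mean potential outcomes through any regular weighting function of the instrument. Their Proposition~3.2 shows that the propensity score is the best weighting function for the ATE when the residual is homoskedastic, and their Theorem~3.4 gives an estimator that learns it.

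A non-binary instrument overidentifies the effect. \citet{Dong} derive the efficient influence function of the ATE of a binary treatment in the model defined by the resulting restriction on $\E[Y\mid Z,L]$. They construct an estimator that is efficient in that model under homoskedasticity. General theory for such conditional moment models is due to \citet{Ch87,Ch92} and \citet{AC}. More recently, \citet{CC} replace conditional expectations by general projections; their optimality result again assumes homoskedasticity.

These efficiency results for general instruments use only conditional means of the outcome. An additive IV restricts the whole outcome distribution in every treatment arm. The resulting model resembles a mixture with varying proportions, for which \citet{MW} study efficiency when the proportions are known. To our knowledge, the efficiency bound of the additive IV model with a general instrument has not been determined.

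\subsection{Contributions}

Section~\ref{sec:id} gives a necessary and sufficient condition for an observed law to come from an additive IV. It also determines the identified set when the instrument is irrelevant to a treatment arm.

Section~\ref{sec:sp} contains the main results. Theorem~\ref{thm:bound} finds all influence functions of the additive model and gives the efficiency bound in closed form. Proposition~\ref{prop:compare} says exactly when this bound is below that of \citet{Dong}. Under the homoskedasticity condition of CZC it is strictly below as soon as the propensity score takes three values given the covariates. Theorem~\ref{thm:est} gives an estimator that attains the bound. A variant attains the conditional mean bound, without homoskedasticity, under the weaker identifying assumption of CZC's Theorem~3.4. Neither needs the $n^{-1/4}$ rate that their theorem requires of the propensity score, although both require product rates for additional regressions on the covariates.

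Section~\ref{sec:long} treats any finite number of time points, where the bound is given by a backward recursion. Section~\ref{sec:num} computes an example in which the gain is unbounded. Proofs are in the Supplementary Material.

\section{Identification}\label{sec:id}
\subsection{Preliminaries}

We observe independent copies of $O=(L,Z,A,Y)$. The covariates $L$ and the instrument $Z$ are Euclidean vectors, the treatment $A$ takes values in $\{0,\dots,M\}$ with $M\ge1$, and the outcome $Y$ is real. The potential outcomes $Y(a)$ are square integrable and $U$ is unmeasured. Relations between conditional quantities hold almost surely. Write $A^{(a)}=I\{A=a\}$ and
\[
\pi_a=\Pr(A=a\mid Z,L),\quad \delta_a=\Pr(A=a\mid L),\quad
d_a=\pi_a-\delta_a,\quad \kappa_a=\E[d_a^2\mid L].
\]
Let $Q_a(\cdot\mid L)$ be the conditional law of $Y(a)$ and $\theta_a(L)$ its mean. For fixed constants $c_a$, the target is
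\[
\psi=\sum_a c_a\E[Y(a)]=\E[\theta(L)],\qquad \theta=\sum_a c_a\theta_a .
\]
We work under the assumptions of CZC.

\begin{assumption}[Valid instrument]\label{as:valid}
$Y=Y(A)$, $Z\indep U\mid L$, and $Y(a)\indep(A,Z)\mid U,L$ for every $a$.
\end{assumption}

\begin{assumption}[Additive IV]\label{as:add}
For every $a$, $\Pr(A=a\mid Z,U,L)$ is the sum of a function of $(U,L)$ and a function of $(Z,L)$.
\end{assumption}

\begin{assumption}[Strong IV relevance]\label{as:rel}
For some $\epsilon_0>0$, $\kappa_a\ge\epsilon_0$ for every $a$.
\end{assumption}

Let $\cM$ be the set of laws of $O$ that can arise under Assumptions~\ref{as:valid}--\ref{as:rel}. A bounded function $\omega(Z,L)$ is a \emph{unit weight} for arm $a$ if $\E[\omega\mid L]=0$ and $\E[\omega d_a\mid L]=1$. One example is $d_a/\kappa_a$. Every regular weighting function of CZC becomes a unit weight after centering and scaling.

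\subsection{The observed-data model}

Let $m_a(L)$ be the conditional essential infimum of $\pi_a$ given $L$, and let $m=\sum_a m_a$.

\begin{theorem}[Sharp characterization]\label{thm:sharp}
Let $P$ be a law of $O$ and let $Q_0,\dots,Q_M$ be probability kernels. Some full-data law satisfying Assumptions~\ref{as:valid} and~\ref{as:add} has observed law $P$ and potential outcome laws $Q_a$ if and only if, for every $a$, there is a kernel $R_a(\cdot\mid L)$ such that
\begin{equation}\label{eq:sharp}
\Pr(A=a,Y\in\cdot\mid Z,L)=R_a+(\pi_a-m_a)Q_a,\qquad 0\le R_a\le mQ_a .
\end{equation}
\end{theorem}

Put $p_a=\Pr(A=a,Y\in\cdot\mid L)$. Subtracting the conditional mean given $L$ from \eqref{eq:sharp} gives
\begin{equation}\label{eq:line}
\Pr(A=a,Y\in\cdot\mid Z,L)=p_a+d_aQ_a .
\end{equation}
Hence $Q_a=\E[d_aA^{(a)}I\{Y\in\cdot\}\mid L]/\kappa_a$ wherever $\kappa_a>0$. This is Theorem~2.2 of CZC applied to indicators of the outcome.

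\begin{remark}
Theorem~\ref{thm:sharp} does not assume relevance. Where $\kappa_a=0$, the only constraint on $Q_a$ is $mQ_a\ge p_a$. So $Q_a(\cdot\mid l)$ is identified exactly when $\kappa_a(l)>0$ or $\delta_a(l)=m(l)>0$.
\end{remark}

\section{Semiparametric theory for the additive model}\label{sec:sp}
\subsection{The efficiency bound}

A \emph{regular path} through $P\in\cM$ is a family $P_\tau\in\cM$, indexed by $\tau$ in a neighborhood of zero, such that $dP_\tau/dP=1+\tau s+O(\tau^2)$ uniformly for a bounded score $s$. An \emph{influence function} is a mean-zero $\varphi\in L_2(P)$ such that $\partial_\tau\psi(P_\tau)|_{\tau=0}=\E[\varphi s]$ on every regular path. The efficiency bound is the smallest variance of an influence function.

We replace weighting functions by kernels that also depend on the outcome. Let $\cH$ be the Hilbert space of vectors $h=(h_a(z,l,y))_a$ with
\[
\int h_a(Z,L,y)\,Q_a(dy\mid L)=0,\qquad
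\|h\|^2=\sum_a\E\int h_a(Z,L,y)^2\,Q_a(dy\mid L)<\infty .
\]
Let $\cG$ be the subspace of vectors that do not depend on $z$. The orthogonal projection $\Pi$ onto $\cG$ integrates $z$ against the law of $Z$ given $L$. Define the operator $D$ by $(Dh)_a=d_ah_a$, and define $v\in\cG$ by $v_a=c_a\{y-\theta_a(l)\}$.

\begin{definition}[Admissible kernel]\label{def:adm}
A vector $h\in\cH$ is \emph{admissible} if $\Pi h=0$ and $\Pi Dh=v$. For such $h$, let
\[
\varphi_h=\theta(L)-\psi+h_A(Z,L,Y)-\E[h_A(Z,L,Y)\mid Z,L].
\]
Let $V=V(P)$ be the infimum of $\E[\varphi_h^2]$ over admissible $h$.
\end{definition}

The influence functions of CZC correspond to $h_a=\omega_av_a$ with unit weights $\omega_a$. To minimize over all kernels, define the covariance operator $\Omega$ on $\cH$ by
\[
\ip{h}{\Omega h'}=\E\,\Cov\{h_A(Z,L,Y),\,h'_A(Z,L,Y)\mid Z,L\}.
\]

\begin{assumption}[Latent positivity]\label{as:pos}
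$P$ arises from a law satisfying Assumptions~\ref{as:valid}--\ref{as:rel} in which $\Pr(A=a\mid Z,U,L)\ge\epsilon$ for all $a$ and some $\epsilon>0$.
\end{assumption}

\begin{theorem}[Efficiency bound]\label{thm:bound}
At every $P\in\cM$, each $\varphi_h$ is an influence function. Under Assumption~\ref{as:pos} there are no others. In that case $\Omega$ is boundedly invertible on $\cH$, and
\[
N=\Pi\Omega^{-1}|_{\cG},\qquad J=\Pi\Omega|_{\cG}-N^{-1}
\]
are boundedly invertible on $\cG$. The efficient influence function is $\varphi_{h^*}$ and the efficiency bound is $V$, where
\begin{equation}\label{eq:bound}
h^*=(I-\Omega^{-1}N^{-1})J^{-1}v,\qquad V=\Var\{\theta(L)\}+\ip{v}{J^{-1}v}.
\end{equation}
No regular estimator of $\psi$ has asymptotic variance below $V$.
\end{theorem}

The operator $\Omega$ acts separately at each $(z,l)$, as an operator $\Omega(z,l)$ on functions of $(a,y)$. In this notation
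\[
J(L)=\E[\Omega(Z,L)\mid L]-\big(\E[\Omega(Z,L)^{-1}\mid L]\big)^{-1},
\]
an arithmetic mean minus a harmonic mean. If $Y$ takes $q$ values, these are matrices of order at most $(M+1)(q-1)$.

Assumption~\ref{as:pos} keeps $P$ away from the inequality constraints in \eqref{eq:sharp}. The next result shows that it cannot simply be deleted, and that $V$ still has a meaning without it.

\begin{proposition}[Boundary laws]\label{prop:boundary}
(a) There is a law in $\cM$ whose efficiency bound is strictly below $V$.

(b) For any $P\in\cM$ and $0<\epsilon<1$, let $P^\epsilon$ be the law obtained when, independently with probability $\epsilon$, the treatment is reassigned uniformly at random. Then $P^\epsilon$ satisfies Assumption~\ref{as:pos}, and its efficiency bound converges to $V(P)$ as $\epsilon\to0$.
\end{proposition}

\subsection{Comparison with weighting functions}

In this subsection $M=1$ and $(c_0,c_1)=(-1,1)$, so $\psi$ is the ATE. Write $d=d_1$ and $\kappa=\kappa_1$. Equation~\eqref{eq:line} implies that, for some function $\eta$,
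\begin{equation}\label{eq:mean}
\E[W\mid Z,L]=0,\qquad W=Y-\theta(L)A-\eta(L).
\end{equation}
By Theorem~2.3 of CZC, \eqref{eq:mean} also holds when additivity is weakened to the absence of an unmeasured common effect modifier.

Let $\sigma^2=\E[W^2\mid Z,L]$. A unit weight $\omega$ for arm $1$ gives the influence function $\theta-\psi+\omega W$. Under \eqref{eq:mean}, the influence function of the adaptive estimator of CZC reduces to the case $\omega=d/\kappa$. Call its variance $V_{\mathrm{CZC}}$. The best variance available from any weighting function is
\[
\Vm=\Var\{\theta(L)\}+\inf_\omega\E[\omega^2\sigma^2].
\]
This is the efficiency bound of the model defined by \eqref{eq:mean} alone \citep{Dong}; see also \citet{Ch92}.

Define $x\in\cG$ by $x_a=y-\theta_a(l)$, and let $S(g_0,g_1)=(-g_0,g_1)$. Put
\[
\Sigma(L)=\E[\Omega(Z,L)\mid L],\qquad s_a^2=\Var\{Y(a)\mid L\},\qquad \bar\sigma^2=\E[\sigma^2\mid L].
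\]

\begin{proposition}[Strict improvement]\label{prop:compare}
Suppose that Assumption~\ref{as:pos} holds and $s_0^2+s_1^2>0$. Then $V\le\Vm\le V_{\mathrm{CZC}}$. Moreover, $V=\Vm$ if and only if, for almost every $l$, at least one of the following holds:
\begin{itemize}
\item[(i)] given $L=l$, the propensity score $\pi_1$ is supported on at most two points;
\item[(ii)] $\bar\sigma^2Sx=(s_1^2-s_0^2)\Sigma x$ at $l$.
\end{itemize}
If $\sigma^2$ does not depend on $Z$, then (ii) fails almost everywhere. In that case $V<\Vm=V_{\mathrm{CZC}}$ unless (i) holds almost everywhere.
\end{proposition}

\subsection{Cross-fitting procedure}\label{sec:cf}

We attain $V$ by adding control variates to the estimator of CZC, which avoids inverting estimated operators. Reaching an efficiency bound with a growing set of moments is classical \citep{Ch87,Newey}, and we use cross-fitting as in \citet{DML}.

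Fix unit weights $\omega_a$, which may be unknown. For functions $f(y)$ and $w(z,l)$, define
\begin{align*}
\gamma_{a,f}&=\textstyle\int f\,dQ_a, &
\eta_{a,f}&=\E[A^{(a)}\{f(Y)-\gamma_{a,f}\}\mid L],\\
W_{a,f}&=A^{(a)}\{f(Y)-\gamma_{a,f}\}-\eta_{a,f}, &
u_{a,w}&=w-\E[w\mid L]-\Cov(w,A^{(a)}\mid L)\,\omega_a .
\end{align*}
By \eqref{eq:line}, $\E[W_{a,f}\mid Z,L]=0$. Let $(a_j,w_j,f_j)_{j\ge1}$ enumerate all triples in which $w$ and $f$ are indicators of rectangles with rational or infinite endpoints. With $\mathrm{id}(y)=y$, set
\[
G_0=\sum_ac_a(\gamma_{a,\mathrm{id}}+\omega_aW_{a,\mathrm{id}}),\qquad
G_j=u_{a_j,w_j}W_{a_j,f_j}\quad(j\ge1).
\]

Choose integers $b_n\to\infty$ and split the sample into a fixed number of equal folds. For each observation, compute $\hat G_0,\dots,\hat G_{b_n}$ from nuisance functions fitted on the other folds. Let $\Pn$ denote the sample mean, and put $\hat G(\lambda)=\hat G_0-\sum_{j=1}^{b_n}\lambda_j\hat G_j$. Let $\hat\lambda$ minimize the sample variance of $\hat G(\lambda)$ over $\|\lambda\|_1\le b_n$, and let $\hat V$ be the minimum. The estimator is
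\[
\hat\psi=\Pn\hat G(\hat\lambda).
\]

Each $G_j$ is built from triples $(u,\gamma,\eta)$ belonging to an arm $a$, where $u$ is $\omega_a$ or $u_{a,w}$. With the training data held fixed, the \emph{product error} of a fitted triple is
\begin{equation}\label{eq:prod}
\|\Cov(\hat u-u,A^{(a)}\mid L)\|_2\,\|\hat\gamma-\gamma\|_2
+\|\E[\hat u\mid L]\|_2\,\|\hat\eta-\eta+\delta_a(\hat\gamma-\gamma)\|_2 .
\end{equation}
Over all folds and all triples used, let $r_n$ be the largest product error and $e_n$ the largest $L_2$ error of any $\hat u$, $\hat\gamma$ or $\hat\eta$.

\begin{assumption}[Nuisance estimation]\label{as:rate}
The outcome is bounded, the fitted nuisance functions are uniformly bounded, $b_nr_n=o_p(n^{-1/2})$, and $b_n^4(e_n+n^{-1/2})=o_p(1)$.
\end{assumption}

\begin{theorem}[Asymptotic normality and efficiency]\label{thm:est}
(a) If $P\in\cM$ and Assumption~\ref{as:rate} holds, then $\hat\psi$ is regular and
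\[
\sqrt n(\hat\psi-\psi)\to_d\mathcal N(0,V),\qquad \hat V\to_pV .
\]
Under Assumption~\ref{as:pos} it is therefore efficient in $\cM$.

(b) Let $M=1$, and suppose only that \eqref{eq:mean} and Assumption~\ref{as:rel} hold. Use $G_0=\theta+\omega_1W$ and $G_j=u_{1,w_j}W$, with triples $(u,\theta,\eta)$ for arm $1$. Under Assumption~\ref{as:rate}, the two limits in (a) hold with $\Vm$ in place of $V$.
\end{theorem}

\begin{remark}
For the plug-in estimates of CZC, \eqref{eq:prod} is at most a constant times a product of the form used in their Theorem~3.3, provided their estimated denominator stays away from zero. With $b_n=\lceil\log n\rceil$, Assumption~\ref{as:rate} asks for conditions of that form, with a logarithmic margin, uniformly over the first $b_n$ control variates.

Every factor in \eqref{eq:prod} is the norm of a function of $L$ alone. Suppose a fitted propensity score $\hat\pi$ is centered and scaled by estimates of $\E[\hat\pi\mid L]$ and $\Cov(\hat\pi,A^{(a)}\mid L)$. Then the error of $\hat\pi$ itself enters only through $e_n$, so a polylogarithmic rate suffices. \citet{CCL} exploit the same insensitivity to learned instruments in linear IV models.
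\end{remark}

\section{Extension to longitudinal data}\label{sec:long}
\subsection{Identification strategy}

At times $t=0,\dots,T$ we observe $(L_t,Z_t,A_t)$, where $A_t$ lies in a finite set $\mathcal A_t$ with at least two elements. The outcome $Y$ is observed last. An overbar denotes a history. Let $H_t=(\bar Z_{t-1},\bar A_{t-1},\bar L_t)$ and $H_{T+1}=O$.

Let $\cS_t=\mathcal A_t\times\dots\times\mathcal A_T$. We write $\alpha\in\cS_t$ as $\alpha=(a,\alpha')$, with $a\in\mathcal A_t$, and abbreviate $Y(\bar A_{t-1},\alpha)$ to $Y(\alpha)$. Let $\bY=(Y(\alpha))_{\alpha\in\cS_0}$. The target is $\psi=\E[\theta(L_0)]$, where $\theta(L_0)=\sum_{\alpha\in\cS_0}c_\alpha\E[Y(\alpha)\mid L_0]$. Define $\pi_{t,a}$, $\delta_{t,a}$, $d_{t,a}$, $\kappa_{t,a}$ and unit weights as before, with $(H_t,Z_t,A_t)$ in place of $(L,Z,A)$.

\begin{assumption}[Longitudinal additive IV of CZC]\label{as:long}
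$Y=Y(\bar A_T)$ and $\bY$ is square integrable. There are latent variables $U_t$ and a constant $\epsilon_0>0$ such that, for all $t$ and $\alpha=(a,\alpha')\in\cS_t$:
\begin{itemize}
\item[(i)] $(Z_t,A_t)\indep Y(\alpha)\mid H_t,\bar U_t$ and $Z_t\indep\bar U_t\mid H_t$;
\item[(ii)] $\Pr(A_t=a\mid Z_t,H_t,\bar U_t)$ is a function of $(\bar U_t,H_t)$ plus a function of $(Z_t,H_t)$;
\item[(iii)] $\kappa_{t,a}\ge\epsilon_0$.
\end{itemize}
\end{assumption}

In this section $\cM$ is the set of observed laws allowed by Assumption~\ref{as:long}. Let $Q_{t,\alpha}$ be the law of $Y(\alpha)$ given $H_t$, let $Q_{T+1}$ be the point mass at $Y$, and let $p_{t,\alpha}=\Pr(A_t=a,Y(\alpha)\in\cdot\mid H_t)$. The derivation of \eqref{eq:line}, carried out given $H_t$, yields
\begin{equation}\label{eq:lineT}
\Pr(A_t=a,Y(\alpha)\in\cdot\mid Z_t,H_t)=p_{t,\alpha}+d_{t,a}Q_{t,\alpha}.
\end{equation}
On $\{A_t=a\}$ we have $Y(\alpha)=Y(\alpha')$. So these kernels are identified by the recursion
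\begin{equation}\label{eq:recQ}
p_{t,\alpha}=\E[A_t^{(a)}Q_{t+1,\alpha'}\mid H_t],\qquad
Q_{t,\alpha}=\E[d_{t,a}A_t^{(a)}Q_{t+1,\alpha'}\mid H_t]/\kappa_{t,a}.
\end{equation}

\subsection{Semiparametric theory}

Define $\cH_t$, $\cG_t$ and $\Pi_t$ as in Section~\ref{sec:sp}, for vectors $(h_\alpha(Z_t,H_t,y))_{\alpha\in\cS_t}$ centered under $Q_{t,\alpha}$. Let $(D_th)_\alpha=d_{t,a}h_\alpha$. For $h\in\cH_t$, put
\begin{align*}
X_t(h)&=\sum_{\alpha'}h_{(A_t,\alpha')}\{Z_t,H_t,Y(A_t,\alpha')\},\\
\Delta_th&=\E[X_t(h)\mid H_{t+1}]-\E[X_t(h)\mid Z_t,H_t],\\
(K_th)_{\alpha'}&=h_{(A_t,\alpha')}-\int h_{(A_t,\alpha')}\,dQ_{t+1,\alpha'}\qquad(t<T).
\end{align*}
Here $X_T(h)=h_{A_T}(Z_T,H_T,Y)$. The maps $\Delta_t:\cH_t\to L_2(P)$ and $K_t:\cH_t\to\cG_{t+1}$ are bounded, and by \eqref{eq:recQ} they depend only on the observed law.

Define $v_0\in\cG_0$ by $v_{0,\alpha}=c_\alpha\{y-\E[Y(\alpha)\mid L_0]\}$. A sequence $h=(h_0,\dots,h_T)$ with $h_t\in\cH_t$ is \emph{admissible} if
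\begin{equation}\label{eq:admT}
\Pi_th_t=0,\qquad \Pi_tD_th_t=v_t\qquad(t=0,\dots,T),
\end{equation}
where $v_{t+1}=K_th_t$. Let
\[
\varphi_h=\theta(L_0)-\psi+\sum_{t=0}^T\Delta_th_t,\qquad
V=\inf_{h\text{ admissible}}\E[\varphi_h^2].
\]
For $T=0$ this is Definition~\ref{def:adm}.

\begin{assumption}[Longitudinal overlap]\label{as:overlap}
$P$ arises from a law satisfying Assumption~\ref{as:long} in which, for some $\epsilon>0$ and all $t\le T$:
\begin{itemize}
\item[(i)] $(Z_t,A_t)\indep\bY\mid H_t,\bar U_t$, and $\Pr(A_t=a\mid Z_t,H_t,\bar U_t)\ge\epsilon$ for all $a$;
\item[(ii)] the law of $\bY$ given $H_t$ has a density between $\epsilon$ and $1/\epsilon$ with respect to the product measure $\bigotimes_{\alpha\in\cS_0}Q_{0,\alpha}(\cdot\mid L_0)$.
\end{itemize}
\end{assumption}

Only one such representation of $P$ has to exist. For an outcome with finitely many values, (ii) holds if every value of $\bY$ has conditional probability bounded away from zero.

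\begin{theorem}[Longitudinal efficiency bound]\label{thm:boundT}
At every $P\in\cM$, each $\varphi_h$ is an influence function. Under Assumption~\ref{as:overlap} there are no others, and all inverses in the following backward recursion are bounded:
\begin{align*}
&\Omega_T=\Delta_T^*\Delta_T,\qquad \Omega_t=\Delta_t^*\Delta_t+K_t^*J_{t+1}^{-1}K_t\quad(t<T),\\
&N_t=\Pi_t\Omega_t^{-1}|_{\cG_t},\qquad
B_t=(D_t-N_t^{-1}\Pi_t\Omega_t^{-1}D_t)|_{\cG_t},\qquad
J_t=B_t^*\Omega_t^{-1}B_t .
\end{align*}
The efficient influence function is $\varphi_h$ with $h_t=\Omega_t^{-1}B_tJ_t^{-1}v_t$, and the efficiency bound is
\[
V=\Var\{\theta(L_0)\}+\ip{v_0}{J_0^{-1}v_0}.
\]
No regular estimator of $\psi$ has asymptotic variance below $V$.
\end{theorem}

\begin{remark}
The longitudinal lower bound is proved only under Assumption~\ref{as:overlap}. It concerns the model of Assumption~\ref{as:long}, which places no exclusion restriction on the intermediate covariates. Adding such a restriction could lower the bound.
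\end{remark}

\subsection{Cross-fitting procedure}

Fix unit weights $\omega_{t,a}$. Given $t$, a regime $\alpha=(a_t,\dots,a_T)$ and a function $f$, let $\gamma_s=\int f\,dQ_{s,(a_s,\dots,a_T)}$ and $\gamma_{T+1}=f(Y)$, and write $\omega_s=\omega_{s,a_s}$. Starting from $\omega_{T+1}W_{T+1}=0$, define for $s=T,\dots,t$
\[
\eta_s=\E[A_s^{(a_s)}(\gamma_{s+1}-\gamma_s)\mid H_s],\qquad
W_s=A_s^{(a_s)}(\gamma_{s+1}+\omega_{s+1}W_{s+1}-\gamma_s)-\eta_s .
\]
The variable $\gamma_s+\omega_sW_s$ is the pseudo-outcome in the backward algorithm of CZC, applied to $f(Y)$.

Let $G_0$ be the sum over $\alpha\in\cS_0$ of $c_\alpha(\gamma_0+\omega_0W_0)$, with $f=\mathrm{id}$. Let $G_1,G_2,\dots$ enumerate the variables $uW_t$, where
\[
u=w-\E[w\mid H_t]-\Cov(w,A_t^{(a_t)}\mid H_t)\,\omega_t,
\]
over all $t$, all $\alpha\in\cS_t$, and all indicators $w(Z_t,H_t)$ and $f(y)$ of rectangles as before. Construct $\hat\psi$ and $\hat V$ as in Section~\ref{sec:cf}. For a triple at time $s$, the product error \eqref{eq:prod} is computed with $(H_s,A_s)$ in place of $(L,A)$.

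\begin{theorem}[Longitudinal asymptotic normality and efficiency]\label{thm:estT}
Under Assumptions~\ref{as:long} and~\ref{as:rate}, $\hat\psi$ is regular, $\sqrt n(\hat\psi-\psi)\to_d\mathcal N(0,V)$, and $\hat V\to_pV$. Under Assumption~\ref{as:overlap} it is efficient in $\cM$.
\end{theorem}

\section{Numerical illustration}\label{sec:num}

The following calculation is exact. There are no covariates, $U$ is uniform on $\{-1,1\}$, and $Y(0)=Y(1)=U$. The instrument is symmetric about zero and independent of $U$, and
\[
\Pr(A=1\mid Z,U)=\tfrac12+Z+\xi U,\qquad \xi>0,\qquad \|Z\|_\infty+\xi<\tfrac12 .
\]
The treatment is confounded and $\sigma^2=1$. So for the ATE, $V_{\mathrm{CZC}}=\Vm=1/\E[Z^2]$.

In each arm the centered functions of $y$ are the multiples of $y$. In this basis $v=(-1,1)^\top$ and
\[
\Omega(z)=\begin{pmatrix}\frac12-z-\xi^2&\xi^2\\ \xi^2&\frac12+z-\xi^2\end{pmatrix},
\qquad \det\Omega(z)=r-z^2,\qquad r=\tfrac14-\xi^2 .
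\]
Let $\nu=\E[(r-Z^2)^{-1}]$. By symmetry, $\E[\Omega(Z)]v=2rv$ and $\E[\Omega(Z)^{-1}]v=(\nu/2)v$. Theorem~\ref{thm:bound} gives
\[
V=\frac1{r-1/\nu}.
\]
If $\xi=0.05$ and $Z$ is uniform on $[-0.44,0.44]$, then $\Vm\approx15.50$ and $V\approx11.03$.

Now let $Z$ equal each of $\pm(\frac12-2\xi)$ with probability $\sqrt\xi$, and zero otherwise. Then $\nu\ge\xi^{-1/2}$. As $\xi\to0$ we get $V\to4$, while $\Vm\to\infty$. Thus $\Vm/V$ is unbounded, even over homoskedastic laws with a binary outcome and a three-valued instrument.

\appendix
\section*{Supplementary Material}

\section{Proofs of the theorems}

We prove Theorem~\ref{thm:boundT} before Theorem~\ref{thm:bound}, which is deduced from the case $T=0$. The letter $C$ denotes a constant that may change from line to line.

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{pf:sharp}

\emph{Necessity.} Additivity and $Z\indep U\mid L$ give
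\[
\Pr(A=a\mid Z,U,L)=\Pr(A=a\mid U,L)+d_a=\beta_a+(\pi_a-m_a),
\]
where $\beta_a=\Pr(A=a\mid U,L)+m_a-\delta_a$. Given $L$, the last two summands are independent, and the second has essential infimum zero. Hence $\beta_a\ge0$. Since $\sum_a\beta_a=m$, also $\beta_a\le m$. Multiply the display by $\Pr(Y(a)\in\cdot\mid U,L)$ and integrate over $U$. By Assumption~\ref{as:valid}, this gives \eqref{eq:sharp} with $R_a=\E[\beta_aI\{Y(a)\in\cdot\}\mid L]$.

\emph{Sufficiency.} By \eqref{eq:sharp}, $R_a$ has mass $m_a$. Draw $(L,Z)$ from $P$. Where $m>0$, draw $U\in\{0,\dots,M\}$ independently of $Z$ given $L$, with $\Pr(U=a\mid L)=m_a/m$. Given $(L,Z,U)$, draw $A,Y(0),\dots,Y(M)$ independently, with
\[
\Pr(A=a\mid Z,U,L)=mI\{U=a\}+\pi_a-m_a,\qquad
Y(a)\sim\begin{cases}R_a/m_a,&U=a,\\[2pt] \dfrac{mQ_a-R_a}{m-m_a},&U\ne a.\end{cases}
\]
A case with a zero denominator has probability zero. Where $m=0$, take $U$ constant and draw $Y(a)\sim Q_a$ independently of $A$, which has probabilities $\pi_a$. Set $Y=Y(A)$. Assumptions~\ref{as:valid} and~\ref{as:add} hold by construction. Averaging over $U$ shows that $Y(a)\sim Q_a$ given $L$, and that the observed law is \eqref{eq:sharp}. The only property of the infimum used here is $m_a\le\pi_a$. \qed

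\subsection{Proof of Theorem~\ref{thm:boundT}}

\emph{Step 1: each $\varphi_h$ is an influence function.}
Take a regular path, and mark quantities computed under $P_\tau$ with a tilde. Let $\rho_t$ be the law of $Z_t$ given $H_t$. Every conditional law of the observed data under $P_\tau$ has density $1+O(\tau)$ with respect to its counterpart under $P$. In particular $\tilde d_{t,a}-d_{t,a}$ and $\tilde\kappa_{t,a}-\kappa_{t,a}$ are uniformly $O(\tau)$. Since $p_{t,\alpha}\le Q_{t,\alpha}$, backward induction in \eqref{eq:recQ} gives the following inequalities between measures, with indices suppressed:
\begin{equation}\label{eq:close}
|\tilde p-p|+|\tilde Q-Q|\le C|\tau|Q,\qquad
|\tilde\rho-\rho|+|\tilde d\tilde\rho-d\rho|\le C|\tau|\rho .
\end{equation}
Here $d\rho$ is the measure with density $d_{t,a}$ with respect to $\rho_t$.

Let $h$ be admissible at $P$. Put $X_t=X_t(h_t)$ and $X_{-1}=\sum_\alpha c_\alpha Y(\alpha)$. Then $\sum_\alpha v_{t,\alpha}\{H_t,Y(\alpha)\}=X_{t-1}-\E[X_{t-1}\mid H_t]$, and $X_T$ is observed. Telescoping gives
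\begin{equation}\label{eq:tele}
\varphi_h+\psi-X_{-1}=\sum_{t=0}^T\Big[X_t-\E[X_t\mid Z_t,H_t]-\sum_\alpha v_{t,\alpha}\{H_t,Y(\alpha)\}\Big].
\end{equation}
By \eqref{eq:lineT} and centering, $\E[X_t\mid Z_t,H_t]=\sum_\alpha\int h_{t,\alpha}\,p_{t,\alpha}(dy)$.

Keep the functions in \eqref{eq:tele} fixed at their values under $P$, and take expectations under a full-data law that generates $P_\tau$. By \eqref{eq:lineT} for that law and by $v_t=\Pi_tD_th_t$, the $t$th bracket has conditional mean, given $H_t$, equal to
\begin{align*}
&\sum_\alpha\iint h_{t,\alpha}\,\big\{\tilde\rho\otimes(\tilde p-p)+(\tilde d\tilde\rho-d\rho)\otimes\tilde Q\big\}\\
&\qquad=\sum_\alpha\iint h_{t,\alpha}\,\big\{(\tilde\rho-\rho)\otimes(\tilde p-p)+(\tilde d\tilde\rho-d\rho)\otimes(\tilde Q-Q)\big\}.
\end{align*}
The equality holds because $h_{t,\alpha}$ integrates to zero against $\rho$ in $z$ and against $Q$ in $y$. By \eqref{eq:close}, $\E_\tau[\varphi_h]=\psi(P_\tau)-\psi(P)+O(\tau^2)$. Also $\E_\tau[\varphi_h]=\tau\E[\varphi_hs]+O(\tau^2)$. This proves the claim.

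\medskip
\emph{Step 2: a linear space of scores.}
From now on, work with the law in Assumption~\ref{as:overlap}. Part (i) and Assumption~\ref{as:long} give $Z_t\indep(\bar U_t,\bY)\mid H_t$. Averaging over $\bar U_t$ shows that, for some functions $b_{t,a}$,
\begin{equation}\label{eq:prop}
\Pr(A_t=a\mid\bY,H_t,Z_t)=b_{t,a}(\bY,H_t)+d_{t,a}(Z_t,H_t)\ge\epsilon .
\end{equation}
The law of $(\bY,O)$ therefore factors into the law of $(\bY,L_0)$, the laws of $Z_t$ given $H_t$, the treatment probabilities \eqref{eq:prop}, and the laws of $L_{t+1}$ given $(\bY,H_t,Z_t,A_t)$ for $t<T$.

Add $\tau\{\beta_a(\bY,H_t)+\chi_a(Z_t,H_t)\}$ to each treatment probability, where $\beta_a$ and $\chi_a$ are bounded and $\sum_a\beta_a=\sum_a\chi_a=0$. Multiply each other factor by $1+\tau s$, where $s$ is a bounded function of that factor's arguments with conditional mean zero. For small $\tau$ the new law satisfies Assumption~\ref{as:long}, with $U_0=\bY$ and the later $U_t$ constant. Its observed margin is a regular path, whose score is the conditional mean given $O$ of the full-data score. These scores form a linear space. Only the first factor affects $\psi$.

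Let $\varphi\in L_2(P)$ have mean zero and represent the derivative of $\psi$ along these paths. Put
\[
F_t=\E[\varphi\mid\bY,H_t],\qquad F_t^a=\E[\varphi\mid\bY,H_t,Z_t,A_t=a],
\]
so that $F_{T+1}=\varphi$. By \eqref{eq:prop}, $F_t^a$ is a square-integrable function of $(\bY,H_t,Z_t)$. Perturbing one factor at a time gives four facts:
\begin{itemize}
\item[(F1)] $F_0=\sum_\alpha c_\alpha Y(\alpha)-\psi$;
\item[(F2)] $\E[\varphi\mid Z_t,H_t]=\E[\varphi\mid H_t]$;
\item[(F3)] neither $\E[F_t^a\mid\bY,H_t]$ nor $\E[F_t^a\mid Z_t,H_t]$ depends on $a$;
\item[(F4)] $F_{t+1}=F_t^{A_t}$.
\end{itemize}
For (F3), note that a treatment perturbation yields $\E\sum_aF_t^a(\beta_a+\chi_a)=0$. For $t=T$, (F4) holds because $O$ is a function of $(\bY,H_T,Z_T,A_T)$.

\medskip
\emph{Step 3: $\varphi=\varphi_h$ for an admissible $h$.}
Let $P_t^\circ$ be the law under which $H_t$ has its true distribution and $\bY$, given $H_t$, has the product law in Assumption~\ref{as:overlap}(ii). It is equivalent to the true law of $(\bY,H_t)$, with density ratio bounded in both directions. Under $P_t^\circ$ the variables $Y(\alpha)$, $\alpha\in\cS_t$, are independent given $H_t$. Consequently:
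\begin{itemize}
\item[($\star$)] if $\sum_{\alpha\in\cS_t}g_\alpha\{H_t,Y(\alpha)\}$ is a function of $H_t$, then so is each summand.
\end{itemize}

We show by backward induction that there is $h_t\in\cH_t$ with
\begin{equation}\label{eq:claim}
F_t^a=E_t+\sum_{\alpha'}h_{t,(a,\alpha')}\{Z_t,H_t,Y(a,\alpha')\}\qquad\text{for all }a,
\end{equation}
where $E_t=\E[F_t^a\mid Z_t,H_t]$, which by (F3) does not depend on $a$. It suffices to write $F_t^a$ as a sum of square-integrable terms, each depending on $(Z_t,H_t)$ and at most one $Y(a,\alpha')$, and then to center the terms. For $t=T$ this is immediate, since $F_T^a=\varphi\{H_T,Z_T,a,Y(a)\}$.

Assume \eqref{eq:claim} at time $t$. By (F3) and $Z_t\indep\bY\mid H_t$, the sum
\[
\sum_{\alpha'}(\Pi_th_t)_{(a,\alpha')}\{H_t,Y(a,\alpha')\}
\]
does not depend on $a$. Apply ($\star$) to the difference of two such sums. The components are centered, so $\Pi_th_t=0$.

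Now multiply \eqref{eq:claim} by \eqref{eq:prop}, sum over $a$, and integrate out $Z_t$. The terms $b_{t,a}h_{t,\alpha}$ integrate to zero, so
\begin{equation}\label{eq:Ft}
F_t=\E[E_t\mid H_t]+\sum_{\alpha\in\cS_t}(\Pi_tD_th_t)_\alpha\{H_t,Y(\alpha)\}.
\end{equation}
Let $t\ge1$. By (F4), the left side equals $F_{t-1}^{A_{t-1}}$, which does not involve $L_t$. The identity also holds under $P_t^\circ$, where $L_t\indep\bY\mid H_{t-1},Z_{t-1},A_{t-1}$. Integrating out $L_t$ under $P_t^\circ$ preserves the additive form of the right side. The terms remain square integrable because the density ratio is bounded. Restricting to $\{A_{t-1}=a\}$ and using the lower bound in \eqref{eq:prop} gives \eqref{eq:claim} at time $t-1$.

Next compare \eqref{eq:Ft} with (F1) if $t=0$, and with \eqref{eq:claim} at time $t-1$ if $t\ge1$. By ($\star$) and centering, $\Pi_tD_th_t=v_t$. So $h$ is admissible.

Finally, (F4) and \eqref{eq:claim} give $\E[\varphi\mid H_{t+1}]=E_t+\E[X_t(h_t)\mid H_{t+1}]$. With (F2), this yields
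\[
\E[\varphi\mid H_{t+1}]-\E[\varphi\mid H_t]=\Delta_th_t .
\]
By (F1), $\E[\varphi\mid H_0]=\theta(L_0)-\psi$. Summing over $t$ gives $\varphi=\varphi_h$.

\medskip
\emph{Step 4: minimization.}
The summands of $\varphi_h$ are martingale differences, so
\[
\E[\varphi_h^2]=\Var\{\theta(L_0)\}+\sum_t\|\Delta_th_t\|_2^2 .
\]
Recall that a variance is the smallest mean squared distance to a constant. Assumption~\ref{as:overlap} gives $\Pr(A_T=a,Y\in\cdot\mid Z_T,H_T)\ge\epsilon Q_{T,a}$, and hence $\|\Delta_Th\|_2^2\ge\epsilon\|h\|^2$. For $t<T$ it gives $Q_{t+1,\alpha'}\ge\epsilon^2Q_{t,(A_t,\alpha')}$ and $\pi_{t,a}\ge\epsilon$, and hence $\|K_th\|^2\ge\epsilon^3\|h\|^2$.

Call a bounded self-adjoint operator coercive if it is at least a positive multiple of the identity. We have shown that $\Omega_T$ is coercive, and that $\Omega_t$ is coercive whenever $J_{t+1}$ is. Suppose $\Omega_t$ is coercive, and drop the index $t$. Then $N$ is coercive. For $g\in\cG$ we have $Dg\perp\cG$ and $Bg-Dg\in\cG$, so
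\[
\ip{g}{Jg}\ge\|\Omega\|^{-1}\|Bg\|^2\ge\|\Omega\|^{-1}\|Dg\|^2\ge\epsilon_0\|\Omega\|^{-1}\|g\|^2 .
\]
Thus $J$ is coercive, and the recursion is well defined.

If $\Pi h=0$, then $\Pi Dh=B^*h$. Also $\Pi\Omega^{-1}B=0$ by the definition of $B$. Hence $h^g=\Omega^{-1}BJ^{-1}g$ satisfies $\Pi h^g=0$ and $\Pi Dh^g=g$. Any other solution differs from $h^g$ by some $k$ with $B^*k=0$, and then $\ip{k}{\Omega h^g}=\ip{B^*k}{J^{-1}g}=0$. Therefore
\[
\min\{\ip{h}{\Omega h}:\Pi h=0,\ \Pi Dh=g\}=\ip{h^g}{\Omega h^g}=\ip{g}{J^{-1}g}.
\]
Apply this for $t=T,\dots,0$. Given $v_t$, the minimum of $\sum_{s\ge t}\|\Delta_sh_s\|_2^2$ is $\ip{v_t}{J_t^{-1}v_t}$, and it is attained at the stated kernels.

By Steps 1 and 3, the minimizer is also the efficient influence function relative to the linear space of scores in Step 2. The convolution theorem \citep[Theorem~25.20]{vdV} states that, for a linear tangent set, the limit law of a regular estimator has variance at least that of the efficient influence function. This gives the last assertion. \qed

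\subsection{Proof of Theorem~\ref{thm:bound}}

We first check that Assumption~\ref{as:pos} implies Assumption~\ref{as:overlap} for $T=0$. The necessity argument in Section~\ref{pf:sharp} now gives $\beta_a\ge\epsilon$ for all $a$. Hence $\epsilon Q_a\le R_a\le(m-M\epsilon)Q_a$. Put
\[
m_a'=m_a-\epsilon/2,\qquad m'=\sum_am_a',\qquad R_a'=R_a-(\epsilon/2)Q_a .
\]
Then \eqref{eq:sharp} holds for the primed quantities. Both $R_a'$ and $m'Q_a-R_a'$ lie between $(\epsilon/2)Q_a$ and $Q_a$.

Run the sufficiency construction with the primed quantities. It reproduces $P$, and its treatment probabilities are at least $\epsilon/2$. Given $(U,L)$, the $Y(a)$ are mutually independent and jointly independent of $(Z,A)$. Each has a density between $\epsilon/2$ and $2/\epsilon$ with respect to $Q_a$. So Assumption~\ref{as:overlap} holds with constant $(\epsilon/2)^{M+1}$, and Theorem~\ref{thm:boundT} applies with $\Omega_0=\Omega$.

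It remains to simplify $B$ and $J$. Let $\ell_a$ be the density of $p_a$ with respect to $Q_a$. For $h\in\cH$, \eqref{eq:line} shows that $\mu=\E[h_A\mid Z,L]$ equals $\sum_a\int h_a\ell_a\,dQ_a$, and that
\begin{equation}\label{eq:Omega}
(\Omega h)_a=d_ah_a+\ell_a(h_a-\mu)-\int\ell_a(h_a-\mu)\,dQ_a .
\end{equation}
So $\Sigma=\Omega-D$ maps $\cG$ into $\cG$. For $g\in\cG$ it follows that $\Pi\Omega^{-1}Dg=g-N\Sigma g$, and hence $Bg=\Omega g-N^{-1}g$. Thus $\Omega^{-1}Bg=g-\Omega^{-1}N^{-1}g$ and
\[
\ip{g}{Jg}=\ip{\Omega g-N^{-1}g}{\,g-\Omega^{-1}N^{-1}g}=\ip{g}{\Omega g}-\ip{g}{N^{-1}g}.
\]
This identifies $J$ and gives \eqref{eq:bound}. \qed

\subsection{Proof of Theorems~\ref{thm:est} and~\ref{thm:estT}}

Theorem~\ref{thm:est}(a) is the case $T=0$ of Theorem~\ref{thm:estT}. The $G_j$ and $\hat G_j$ are uniformly bounded, and $\|\hat G_j-G_j\|_2\le Ce_n$. Write $b=b_n$ and $G(\lambda)=G_0-\sum_{j=1}^b\lambda_jG_j$.

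\medskip
\emph{Step 1: the control variates span enough.}
Let $\omega_t$ act on $\cG_t$ by multiplying component $\alpha$ by $\omega_{t,a}$. Then $\Pi_t\omega_tg=0$ and $\Pi_tD_t\omega_tg=g$. So $h$ is admissible if and only if every $k_t=h_t-\omega_tv_t$ belongs to
\[
\mathcal K_t=\{k\in\cH_t:\Pi_tk=\Pi_tD_tk=0\}.
\]
For $k\in\cH_t$, set $k^{(t)}=k$ and $k^{(s+1)}=\omega_{s+1}K_sk^{(s)}$, and let $\Gamma_tk=\sum_{s\ge t}\Delta_sk^{(s)}$. The map $\Gamma_t$ is bounded, and by linearity
\[
\varphi_h=\theta(L_0)-\psi+\Gamma_0(\omega_0v_0)+\sum_t\Gamma_tk_t .
\]
By \eqref{eq:lineT}, $\E[A_s^{(a_s)}(\gamma_{s+1}-\gamma_s)\mid Z_s,H_s]=\eta_s$. Suppose the only nonzero component of $k$ is $k_\alpha=u(Z_t,H_t)(f-\gamma_t)$. Then
\[
\Delta_tk=u\{A_t^{(a)}(\gamma_{t+1}-\gamma_t)-\eta_t\},\qquad (K_tk)_{\alpha'}=uA_t^{(a)}(f-\gamma_{t+1}),
\]
and the other components of $K_tk$ vanish. Backward induction gives $\Gamma_tk=uW_t$. In particular $G_0=\theta(L_0)+\Gamma_0(\omega_0v_0)$.

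Consider the map that centers a square-integrable vector under the $Q_{t,\alpha}$ and then applies $I-\Pi_t-\omega_t\Pi_tD_t$. It is a bounded projection onto $\mathcal K_t$. It sends a product $wf$ in component $\alpha$ to $u(f-\gamma_t)$, with $u$ as in the definition of the $G_j$. Products of rectangle indicators span a dense subspace of $L_2$, so their images span a dense subspace of $\mathcal K_t$.

It follows that $G_0-\psi+\operatorname{span}\{G_j:j\ge1\}$ is a dense subset of $\{\varphi_h\}$. Let $\varphi^*$ be the element of least norm in their common closure. Then $\E[\varphi^{*2}]=V$, and $\varphi^*$ is an influence function because it is an $L_2$ limit of influence functions. Let $\lambda_n$ minimize $\Var\,G(\lambda)$ over $\|\lambda\|_1\le b$. Since $b\to\infty$, Pythagoras' theorem gives
\begin{equation}\label{eq:approx}
\|G(\lambda_n)-\psi-\varphi^*\|_2^2=\Var\,G(\lambda_n)-V\to0 .
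\end{equation}

\medskip
\emph{Step 2: bias.}
Hold the training data fixed. Put $\beta_t=\E[\hat\gamma_t+\hat\omega_t\hat W_t\mid H_t]-\gamma_t$ and $\beta_{T+1}=0$. Conditioning first on $H_{t+1}$ gives
\[
\E[\hat W_t\mid Z_t,H_t]=\E[A_t^{(a)}\beta_{t+1}\mid Z_t,H_t]-\pi_{t,a}(\hat\gamma_t-\gamma_t)-(\hat\eta_t-\eta_t).
\]
So for any fitted weight $\hat u$,
\begin{align*}
\E[\hat u\hat W_t\mid H_t]={}&\E[\hat uA_t^{(a)}\beta_{t+1}\mid H_t]-\Cov(\hat u,A_t^{(a)}\mid H_t)(\hat\gamma_t-\gamma_t)\\
&-\E[\hat u\mid H_t]\{\hat\eta_t-\eta_t+\delta_{t,a}(\hat\gamma_t-\gamma_t)\}.
\end{align*}
The covariance $\Cov(u,A_t^{(a)}\mid H_t)$ is one for a unit weight and zero for the leading weight of a control variate. The Cauchy--Schwarz inequality and backward induction give $\E|\beta_t|\le Cr_n$. Hence $|\E[\hat G_j-G_j]|\le Cr_n$ for $0\le j\le b$.

\medskip
\emph{Step 3: sampling error.}
Within each fold, condition on the training data and apply Markov's inequality to sums of squares over $j$. With Step 2 and Assumption~\ref{as:rate}, this gives
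\[
\max_{j\le b}|\Pn(\hat G_j-G_j)|=o_p(b^{-1}n^{-1/2}),\qquad
\max_{j\le b}\{\Pn(\hat G_j-G_j)^2\}^{1/2}=o_p(b^{-3}).
\]
The first bound gives $\hat\psi=\Pn G(\hat\lambda)+o_p(n^{-1/2})$.

By Chebyshev's inequality, the sample covariances of $G_0,\dots,G_b$ have maximal error $O_p(bn^{-1/2})=o_p(b^{-3})$. Let $\zeta_n$ be the largest absolute difference, over $\|\lambda\|_1\le b$, between the sample variance of $\hat G(\lambda)$ and $\Var\,G(\lambda)$. The last two bounds give $\zeta_n=o_p(b^{-1})$. With \eqref{eq:approx}, this proves $\hat V\to_pV$.

The constraint set is convex. So, treating $\hat\lambda$ as fixed inside population moments,
\[
\|G(\hat\lambda)-G(\lambda_n)\|_2^2\le\Var\,G(\hat\lambda)-\Var\,G(\lambda_n)\le2\zeta_n .
\]
The span of $G_1,\dots,G_b$ consists of mean-zero functions. Expanding in an orthonormal basis shows that the supremum of $\sqrt n|\Pn g|$ over its unit ball is $O_p(b^{1/2})$. Therefore
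\[
\sqrt n\,\Pn\{G(\hat\lambda)-G(\lambda_n)\}=O_p\{(b\zeta_n)^{1/2}\}=o_p(1).
\]
By \eqref{eq:approx} and Chebyshev's inequality, $\sqrt n(\hat\psi-\psi)=\sqrt n\,\Pn\varphi^*+o_p(1)$. The central limit theorem gives the limit law. Since $\varphi^*$ is an influence function, Le Cam's third lemma gives regularity.

\medskip
\emph{Theorem~\ref{thm:est}(b).}
Here $\theta=\E[\omega_1Y\mid L]$, so $W$ is bounded. The map $w\mapsto u_{1,w}$ is a bounded projection of $L_2(Z,L)$ onto $\{u:\E[u\mid L]=\E[ud\mid L]=0\}$. Hence $G_0+\operatorname{span}\{G_j:j\ge1\}$ is a dense subset of $\{\theta+\omega W:\omega\text{ a unit weight}\}$, and \eqref{eq:approx} holds with $\Vm$ in place of $V$. Also $\E[\hat W\mid Z,L]=-\pi_1(\hat\theta-\theta)-(\hat\eta-\eta)$, which is the identity used in Step 2 with $T=0$. The two limits now follow from Step 3. \qed

\section{Proofs of the propositions}

\subsection{Proof of Proposition~\ref{prop:boundary}}

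(a) Consider the ATE with no covariates. Let $Z$ be Bernoulli$(1/2)$, let $\Pr(A=1\mid Z)=Z/2$, and let $Y$ be independent of $(Z,A)$ with variance one. Since $Z$ is binary, the admissible kernel is unique, and $V=1/\kappa=16$.

Along any regular path, $\Pr(A=1\mid Z=0)$ remains zero. So $m_1=0$ and $m=m_0$, and \eqref{eq:sharp} forces $R_1=0$ and $R_0=m_0Q_0$. Thus $Q_a$ is the law of $Y$ given $A=a$, and $\psi=\E[Y\mid A=1]-\E[Y\mid A=0]$ along the path. This difference has an influence function with variance $4+4/3<16$.

(b) The new treatment probabilities are $(1-\epsilon)\Pr(A=a\mid Z,U,L)+\epsilon/(M+1)$, so Assumption~\ref{as:pos} holds. The law of $(Z,L)$ and the $Q_a$ are unchanged, and $d_a$ becomes $(1-\epsilon)d_a$. So $h$ is admissible at $P$ if and only if $h/(1-\epsilon)$ is admissible at $P^\epsilon$.

Let $\Omega^\epsilon$ be the covariance operator at $P^\epsilon$. The variance of a mixture is at least the average of the component variances, so $\Omega^\epsilon\ge(1-\epsilon)\Omega$. Hence $V(P^\epsilon)\ge V(P)$. For each fixed $h$, $\ip{h}{\Omega^\epsilon h}\to\ip{h}{\Omega h}$. Hence $\limsup V(P^\epsilon)\le V(P)$. By Theorem~\ref{thm:bound}, $V(P^\epsilon)$ is the efficiency bound at $P^\epsilon$. \qed

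\subsection{Proof of Proposition~\ref{prop:compare}}

Here $D=dS$ and $v=Sx$. For a unit weight $\omega$, the kernel $\omega x$ is admissible and $\varphi_{\omega x}=\theta-\psi+\omega W$. This gives $V\le\Vm\le V_{\mathrm{CZC}}$.

By \eqref{eq:Omega}, $\Omega(Z,L)=\Sigma(L)+dS$. Hence $\sigma^2=\bar\sigma^2+\beta d$, where $\beta=s_1^2-s_0^2$. Positivity gives $\epsilon(s_0^2+s_1^2)\le\sigma^2\le s_0^2+s_1^2$. Define
\[
\bar d=\frac{\E[d/\sigma^2\mid L]}{\E[1/\sigma^2\mid L]},\qquad
\omega^*=\frac{(d-\bar d)/\sigma^2}{\E[(d-\bar d)^2/\sigma^2\mid L]}.
\]
Then $\omega^*$ is a unit weight. It attains $\Vm$, because $\omega^*\sigma^2$ is affine in $d$ given $L$ and so is conditionally orthogonal to the difference of any two unit weights.

Thus $V=\Vm$ if and only if $\omega^*x$ minimizes $\ip{h}{\Omega h}$ over admissible kernels. Equivalently, $\Omega(\omega^*x)$ is orthogonal to every $k\in\cH$ with $\Pi k=\Pi(dk)=0$. Put $g=\bar\sigma^2Sx-\beta\Sigma x$, so that condition (ii) says $g=0$. A direct calculation gives
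\begin{equation}\label{eq:foc}
\bar\sigma^2\,\Omega(\omega^*x)=\omega^*\sigma^2\,\Sigma x+\omega^*d\,g .
\end{equation}
The first term is affine in $d$. Under (i) or (ii) so is the second, and orthogonality follows by conditioning on $L$.

Conversely, suppose both conditions fail on a set of positive probability. On that set $\omega^*d$ is not affine in $d$. Otherwise there would be constants $p$ and $q$ with
\[
t(t-\bar d)=(\bar\sigma^2+\beta t)(p+qt)
\]
for three values of $t$, and hence for all $t$. Then $\bar\sigma^2+\beta t$ would vanish at $0$ or at $\bar d$. But its values there are $\bar\sigma^2>0$ and $1/\E[1/\sigma^2\mid L]>0$.

Let $u$ be the residual from the linear regression of $\omega^*d$ on $(1,d)$ given $L$, and let $|g|^2=\sum_a\int g_a^2\,dQ_a$. The kernel $k=ug/(1+|g|)$ belongs to $\cH$ and satisfies $\Pi k=\Pi(dk)=0$. By \eqref{eq:foc},
\[
\ip{k}{\Omega(\omega^*x)}=\E\left[\frac{u^2|g|^2}{\bar\sigma^2(1+|g|)}\right]>0 .
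\]
Hence $V<\Vm$.

Finally, homoskedasticity means $\beta=0$. Then $\omega^*=d/\kappa$, so $\Vm=V_{\mathrm{CZC}}$, and $g=\bar\sigma^2Sx\ne0$. \qed

\end{document}
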